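\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Zp{{\mathbb Z}_+}
\def\eps{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Uniform synchronization and the core Ingram conjecture]
{A uniform synchronizing property of tent maps and the core Ingram conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a property of tent maps called uniform synchronization.
We prove that the core inverse limit of a uniformly synchronizing tent map
is not homeomorphic to that of any other tent map.
This settles the core Ingram conjecture for all long-branched tent maps,
and for uncountably many tent maps with a dense critical orbit.
The non-recurrent and the Fibonacci-like maps also belong to the class.
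For arbitrary slopes, we prove the conjecture for homeomorphisms
which send some periodic point to a periodic point,
or which do not make the natural invariant measures mutually singular.
\end{abstract}
\maketitle

Keywords: tent maps, inverse limit spaces, core Ingram conjecture, synchronization.

Mathematics Subject Classification 2020:
Primary 37B45; Secondary 37E05, 37B10, 54F15.

\section{Introduction}

In \cite{Ma}, Matsumoto studied $\lambda$-synchronizing subshifts.
Such a subshift need not have a synchronizing word.
One only asks that, for each level $l$, every word can be followed
by a word which synchronizes up to level $l$.
He showed that the time change in a flow equivalence carries
words that synchronize at one level to words that synchronize at a comparable level.
He then obtained invariants of flow equivalence
from equivalence classes of these words.
We will study a similar property in a classification problem for continua.

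For $\sqrt2<s\le2$, let $T_s(x)=1-s|x|$ be the tent map of slope $s$
on its core $I_s=[1-s,1]$, and put
$$
K_s=\{(x_n)_{n\in\Zp}\mid x_n\in I_s,\ T_s(x_{n+1})=x_n\}.
$$
The core Ingram conjecture asserts that $K_s$ and $K_t$ are not homeomorphic for $s\ne t$.
Barge, Bruin and \v Stimac \cite{BBS} proved Ingram's conjecture
for the larger space which consists of $K_s$ and a ray winding onto it.
Their proof depends on the ray.
For the cores, the conjecture was proved by Kailhofer \cite{Ka} for periodic critical points,
by \v Stimac \cite{St} for finite critical orbits,
by Bruin and \v Stimac \cite{BS} for Fibonacci-like maps,
and by Anu\v si\'c, Bruin and \v Cin\v c \cite{ABC} for non-recurrent critical points
(see also \cite{GR}).
The proofs in \cite{BS} and \cite{ABC} show that a homeomorphism preserves
the arc-component of the fixed point.
It is pointed out in \cite{ABC} that the main lemma there fails
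for recurrent critical points.

The coordinate $x_0$ along an arc of $K_s$ may be regarded as a word.
A homeomorphism recodes these words and changes their time scale,
as a flow equivalence does.
The part of the $l$-synchronizing words is played by the arcs
which the coordinate $x_l$ maps homeomorphically onto $I_s$.
We call $T_s$ uniformly synchronizing if every lap of every iterate
has a subinterval of definite relative length
which some iterate maps homeomorphically onto $I_s$.
This is a quantitative analogue of the condition in \cite{Ma}.
It is not the $\lambda$-synchronization of the itinerary subshift.

We will first prove that words which nearly agree
have their folds at the same places and at the same levels (Theorem \ref{thm:rec}).
This holds for every infinite critical orbit, recurrent or not.
We deduce that $s=t$ as soon as a homeomorphism $K_s\to K_t$ carries
a sequence of synchronizing arcs to arcs without folds at comparable levels
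(Theorem \ref{thm:crit}).
Uniform synchronization forces such a sequence to exist.
This gives the main result:
{\it if $T_s$ is uniformly synchronizing,
then $K_s$ is not homeomorphic to $K_t$ for any $t\ne s$} (Theorem \ref{thm:main}).
Nothing is assumed about $t$.

The class contains the maps of \cite{Ka}, \cite{St}, \cite{BS} and \cite{ABC},
although for finite critical orbits we quote \cite{St}.
It contains all long-branched tent maps,
and uncountably many tent maps with a dense critical orbit.
To our knowledge, the conjecture had not been proved for the recurrent long-branched maps
with an infinite critical orbit, nor for any map with a dense critical orbit.
We do not prove the conjecture for all slopes.
Outside the class we prove it only for homeomorphisms which respect
a periodic point or the natural measures (Theorem \ref{thm:all}).

We write $\Zp$ for the set of nonnegative integers.
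Intervals are compact and nondegenerate unless otherwise stated.
The interval with endpoints $a,b$, in either order, is written $[a,b]$,
and $|J|$ is the length of $J$.
All slopes lie in $(\sqrt2,2]$.

\section{Uniformly synchronizing tent maps}

Fix $s$ and write $T=T_s$, $I=I_s$, $c_n=T^n(0)$.
A {\it lap} of $T^n$ in an interval $J\subset I$ is a maximal subinterval of $J$
on which $T^n$ is injective.
Let $N_n(J)$ be the number of these laps.
If $J$ is not mentioned, then $J=I$.
An interval is called $n$-{\it full} if $T^n$ maps it homeomorphically onto $I$.
It is then a lap of $T^n$ of length $s^{1-n}$.
The next lemma is standard. Part (iii) is an estimate of Lasota--Yorke type \cite{LY}.

\begin{lem}\label{lem:basic}
There is a constant $C\ge1$, depending only on $s$, such that the following hold.
\begin{enumerate}
\item Every interval $J$ has a subinterval which $T^n$ maps homeomorphically onto $T^n(J)$.
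\item For $\eta>0$ there is $M(\eta)$ such that every interval of length at least $\eta$
contains an $M$-full interval for each $M\ge M(\eta)$.
\item $N_n(J)\le C(s^n|J|+2^{n/2})$ and $N_n(I)\le Cs^n$.
\item There are at least $s^n/C$ intervals which are $n$-full.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $0$ divides $J$ into two parts, the longer part has the image $T(J)$.
The assertion follows by induction on $n$.

(ii) As $s>\sqrt2$, every interval is mapped onto $I$ by some iterate (see \cite{BB}).
Apply this to the intervals of a finite partition of mesh less than $\eta/2$, and use (i).

(iii) Let $a$ be the least distance between two turning points of $T^2$.
An interval $J'$ contains at most $1+|J'|/a$ of them.
The images of the laps of $T^n$ in $J$ have total length $s^n|J|$.
Hence $N_{n+2}(J)\le2N_n(J)+s^n|J|/a$.
Since $s^2>2$, iteration gives both estimates.

(iv) Let $C_1$ be the constant obtained in (iii).
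The images of the laps of $T^n$ have total length $s^{n+1}$,
and each has length at most $s$.
Those shorter than $1/(2C_1)$ contribute at most $s^n/2$.
Hence at least $s^n/2$ laps have an image of length at least $1/(2C_1)$.
By (ii), each of these contains an $(n+M)$-full interval, where $M$ does not depend on $n$.
The iterates below $M$ are covered by (i).
\end{proof}

We give $K_s$ the metric $\sum_n2^{-n}|x_n-y_n|$ and put $\pi_n(x)=x_n$.
An arc $A\subset K_s$ is called {\it flat} if some $\pi_N$ is injective on $A$.
The same then holds for all larger $N$, and the {\it length}
$$
\ell(A)=s^N|\pi_N(A)|
$$
does not depend on $N$.
It is additive on subarcs, and $\ell(A)\ge|\pi_0(A)|$.

\medskip
\noindent
{\bf Definition.}
An arc $A\subset K_s$ is called $l$-{\it synchronizing}
if $\pi_l$ maps $A$ homeomorphically onto $I$.
The map $T$ is called {\it uniformly synchronizing}
if there is $\theta>0$ such that every lap $Z$ of every iterate of $T$
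contains, for some $n$, an $n$-full interval of length at least $\theta|Z|$.
\medskip

If $\pi_N$ is injective on an arc $A$ and $l\le N$,
the $l$-synchronizing subarcs of $A$ correspond to
the $(N-l)$-full subintervals of $\pi_N(A)$.
The following construction is also used in \cite{BrB}.

\begin{lem}\label{lem:section}
Let $A$ be a subcontinuum of $K_s$ such that $\pi_N(A)$ is not a point.
Then $A$ contains an arc which $\pi_N$ maps homeomorphically onto $\pi_N(A)$.
\end{lem}
\begin{proof}
The set $A$ is the inverse limit of the sets $\pi_n(A)$.
By Lemma \ref{lem:basic}(i), each map $T:\pi_{n+1}(A)\to\pi_n(A)$ with $n\ge N$
has a continuous right inverse.
These give a continuous right inverse of $\pi_N:A\to\pi_N(A)$.
Its image is the required arc.
\end{proof}

For the rest of this section we assume that $0$ is not periodic.
A point $x\in I$ is {\it precritical} if $T^j(x)=0$ for some $j\in\Zp$.
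This $j$ is unique. We call it the {\it order} of $x$ and denote it by $\tau(x)$.
For all other points we put $\tau(x)=\infty$.
The precritical points are dense, and there are finitely many of each order.
We will use the following facts.
\begin{itemize}
\item[(P1)] $T^n$ is injective on $J$ if and only if $\tau\ge n$ in the interior of $J$.
It is then affine on $J$ with slope $\pm s^n$.
\item[(P2)] Between two points of the same finite order there is a point of smaller order.
Hence every interval, closed or open, has a unique point of least order.
\item[(P3)] If $\tau(x)=i$ and $T^i$ is injective on $[x-u,x+u]$,
then $T^n(x-u)=T^n(x+u)$ for all $n>i$.
\end{itemize}

Put $\zeta_0=1/s$. For $k\ge1$, let $\zeta_k$ be the point of least order in $(0,\zeta_{k-1})$.
The orders $S_k=\tau(\zeta_k)$ are the cutting times of $T$ (see \cite{BB}).
They increase strictly, and
\begin{equation}\label{eq:zeta}
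s^{S_k}\zeta_k=|c_{S_k}|\le1.
\end{equation}
By a {\it cylinder} we mean an interval whose endpoints have finite orders $i<j$
and whose interior points have order greater than $j$.
The cylinders are exactly those laps of iterates of $T$ whose two endpoints are turning points.
The map $T^i$ sends such a cylinder affinely onto $[0,\zeta_l]$ or $[-\zeta_l,0]$,
where $S_l=j-i$.

For $0<\theta<1$, call an interval $J$ {\it $\theta$-good}
if there are an interval $J'\subset J$ and $i\in\Zp$ such that
$|J'|>\theta|J|$, the map $T^i$ is injective on $J'$, and $|T^i(J')|>\theta$.
If $T$ is injective on $J$, then $J$ is $\theta$-good if and only if $T(J)$ is.

\begin{lem}\label{lem:good}
Suppose that all the intervals $[0,\zeta_k]$ are $\theta$-good.
Then all laps of all iterates are $\theta$-good, and $T$ is uniformly synchronizing.
\end{lem}
\begin{proof}
The intervals $[0,\zeta_l]$ and $[-\zeta_l,0]$ have the same image,
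so every cylinder is $\theta$-good.
The map $T:[0,1]\to I$ is a homeomorphism.
For $n\ge1$, it maps some $[0,\zeta_k]$ onto the lap of $T^n$ containing $1$,
and it maps the lap of $T^{n+1}$ containing $1$ onto the lap of $T^n$ containing $1-s$.
Hence all laps are $\theta$-good.
By Lemma \ref{lem:basic}(ii), a $\theta$-good interval $Z$ contains a full interval
of length at least $\theta s^{-M(\theta)}|Z|$.
\end{proof}

Uniform synchronization is a condition on laps only.
The next proposition extracts from it information about other intervals.
It is the only place where the proof of the main theorem uses the condition.

\begin{prop}\label{prop:gap}
Let $T$ be uniformly synchronizing with constant $\theta$.
Suppose that $a$ is the point of least order in $[a,v]$,
and that $T^n([a,v])=I\ne T^{n-1}([a,v])$.
Then $[a,v]$ contains an $n$-full interval which lies within distance $4s^{-n}/\theta$ of $v$.
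\end{prop}
\begin{proof}
We treat the case $a<v$, the other being symmetric.
Let $F=[f,f']$, $f<f'$, be the rightmost $n$-full interval in $[a,v]$.
If $[f',v]$ has no point of order less than $n$,
then $T^n$ is injective on $[f,v]$, so that $v=f'$ and we are done.

Otherwise let $q$ be the point of least order in $[f',v]$, and put $j=\tau(q)<n$.
Let $p$ be the largest point of $[a,q]$ of order less than $j$.
It exists because $\tau(a)<j$, and $p\le f$ by (P1).
By (P2), the interval $Z=[p,q]$ is a cylinder.
It contains an $n'$-full interval with $s^{1-n'}\ge\theta|Z|$.
Since $T^{n-1}([a,v])\ne I$, we have $n'\ge n$.
Hence $|Z|\le2s^{-n}/\theta$.

The map $T^j$ is injective on $[p,v]$.
If $v-q\ge|Z|$, then by (P3) the mirror image of $F$ in $q$
is an $n$-full interval in $[q,v]$.
This contradicts the choice of $F$.
Thus $v-f<2|Z|\le4s^{-n}/\theta$.
\end{proof}

\section{Matches and precritical points}

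In this section the critical orbit of $T$ is assumed to be infinite.
In particular the numbers $|c_n|$ are pairwise distinct.

\medskip
\noindent
{\bf Definition.}
An $(n,\eps)$-{\it match} is a homeomorphism $\psi:U\to U'$ between subintervals of $I$
such that $|T^n(\psi(x))-T^n(x)|\le\eps$ for all $x\in U$.
\medskip

Restrictions and inverses of $(n,\eps)$-matches are $(n,\eps)$-matches.
If $j\le n$ and $T^j$ is injective on both $U$ and $U'$,
then $T^j\circ\psi\circ(T^j|_U)^{-1}$ is an $(n-j,\eps)$-match.
We call it the {\it image} of $\psi$ under $T^j$.

\begin{lem}\label{lem:isom}
Put $K=2C$. Every $(n,\eps)$-match $\psi:U\to U'$ satisfies
$$
\bigl|\,|\psi(x)-\psi(y)|-|x-y|\,\bigr|\le K\eps\qquad\text{for }x,y\in U.
$$
\end{lem}
\begin{proof}
For a lap $Z$ of $T^n$ in $[x,y]$ we have $s^n|\psi(Z)|\ge s^n|Z|-2\eps$.
There are at most $Cs^n$ such laps, so that $|\psi(x)-\psi(y)|\ge|x-y|-K\eps$.
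The other inequality follows by considering $\psi^{-1}$.
\end{proof}

The following theorem is a recognizability statement,
in the spirit of Moss\'e's theorem for substitutions \cite{Mo}.
The closest earlier result is \cite[Proposition 3.6]{BBS}, restated in \cite{ABC},
which excludes approximate reflections whose center is far from the critical point.
The idea of an induction on $n$ at the scale of a point $\zeta_k$ is taken from there.
We need arbitrary matches, and we give a complete proof.

\begin{thm}\label{thm:rec}
For $\delta_0>0$ there is $\eps_0>0$ with the following property.
If $0<\eps\le\eps_0$ and $n\in\Zp$, then every $(n,\eps)$-match $\psi$
whose domain contains $[-\delta_0,\delta_0]$ satisfies $|\psi(0)|\le2K\eps$.
\end{thm}
\begin{proof}
By \eqref{eq:zeta} we have $\zeta_k\le s^{-k}$.
As $s>1.4$, there are infinitely many $k$ with $\zeta_{k-1}\ge1.4\,\zeta_k$.
Moreover $\min_{l\le k}s^{S_l}\zeta_l/\zeta_k$ tends to infinity with $k$,
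because the $l$-th term is at least $s^{S_l}$ and tends to infinity for fixed $l$.
Choose a large $k$ with $\zeta_{k-1}\ge1.4\,\zeta_k$ and put
$$
\zeta=\zeta_k,\qquad m=S_k,\qquad\delta=4\zeta.
$$
If $k$ is large enough, then $\delta\le\delta_0$ and the following hold.
\begin{itemize}
\item[(a)] The only points of order at most $m$ in $(-1.4\zeta,1.4\zeta)$ are $0$ and $\pm\zeta$.
\item[(b)] Distinct points of order less than $36$ are more than $10\zeta$ apart.
In particular $m\ge36$.
\item[(c)] If $x\ne x'$ and $\tau(x')\le\tau(x)=j\le m$, then $|x-x'|\ge10\delta s^{-j}$.
\end{itemize}
To see (c), note that by (P2) the interval $[x,x']$ contains a cylinder with endpoint $x$
whose other endpoint has order $i<j$.
Its length is $s^{-i}\zeta_l=s^{-j}s^{S_l}\zeta_l$, where $S_l=j-i\le m$.
We also note that
\begin{equation}\label{eq:18}
2\delta s^{-j}<\zeta/50\qquad\text{for }j\ge18.
\end{equation}
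Put $\gamma=2K\eps$. We take $\eps_0$ so small that, for $\eps\le\eps_0$,
\begin{equation}\label{eq:eps}
\gamma<\delta s^{-m}/100,\qquad
3\gamma s^m<\bigl|\,|c_i|-|c_m|\,\bigr|\quad\text{for }1\le i<m.
\end{equation}
We will prove by induction on $n$ that every $(n,\eps)$-match $\psi$ on $[-\delta,\delta]$
satisfies $|\psi(0)|\le\gamma$.
Lemma \ref{lem:isom}, \eqref{eq:18} and the first inequality in \eqref{eq:eps}
will be used without further mention.

The case $n=0$ is trivial. Let $1\le n<m+18$.
Choose $a\in(0,\delta]$ such that $T^n$ is injective on $[0,a]$.
We shrink $\eps_0$ so that $2\eps_0<s^na$ and $\eps_0<|c_i-c_n|$ for $1\le i<n$.
This imposes finitely many conditions.
Suppose that $0$ is a local maximum of $T^n$, the other case being similar.
The maximum of $T^n$ on $\psi([-a,a])$ is within $\eps$ of $c_n$,
and it is attained at an interior point $y$.
Then $\tau(y)<n$ and $T^n(y)=c_{n-\tau(y)}$, so that $y=0$.
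Thus $|T^n(\psi^{-1}(0))-c_n|\le\eps$ and $|\psi^{-1}(0)|\le\eps$.
It follows that $|\psi(0)|\le\eps+K\eps\le\gamma$.

Now let $n\ge m+18$, and assume the assertion for all smaller values.
In Steps 1--3, $\varphi$ denotes an $(n',\eps)$-match with $m\le n'\le n$.

\smallskip
Step 1.
{\it Let $18\le\tau(x)=j\le m$, and suppose that the domain of $\varphi$
contains $W=[x-\delta s^{-j},x+\delta s^{-j}]$.
Then there is either a point of order less than $j$ within $2\delta s^{-j}$ of $\varphi(x)$,
or a point of order $j$ within $\gamma s^{-j}$ of $\varphi(x)$.}

By (c), $T^j$ maps $W$ homeomorphically onto $[-\delta,\delta]$.
If $T^j$ is not injective on $\varphi(W)$, the first alternative holds by (P1).
Otherwise the induction hypothesis applies to the image of $\varphi|_W$ under $T^j$,
and gives $|T^j(\varphi(x))|\le\gamma$.
The interval $T^j(\varphi(W))$ contains the $(\delta-K\eps)$-neighborhood of $T^j(\varphi(x))$,
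and hence it contains $0$.
This gives the second alternative.

\smallskip
In Steps 2 and 3 we assume that the domain of $\varphi$ contains $[-1.2\zeta,1.2\zeta]$,
and we put $V=\varphi([-1.1\zeta,1.1\zeta])$.
By (b), $V$ has at most one point of order less than $18$.

\smallskip
Step 2.
{\it Let $y\in V$ and $18\le\tau(y)=j\le m$.
Then either $|\varphi^{-1}(y)|\le2\delta s^{-j}$,
or $j=m$ and $\varphi^{-1}(y)$ is within $\gamma s^{-m}$ of $\zeta$ or $-\zeta$.}

This follows from Step 1 for $\varphi^{-1}$ and from (a).

\smallskip
Step 3.
{\it If no point of order less than $18$ is within $\zeta/50$ of
$\varphi(\zeta)$ or $\varphi(-\zeta)$, then $|\varphi(0)|\le\gamma$.}

By the hypothesis and Step 2, no point of order less than $m$
is within $\zeta/50$ of $\varphi(\pm\zeta)$.
By Step 1, there are points $y_\pm$ of order $m$ with
\begin{equation}\label{eq:ypm}
|y_\pm-\varphi(\pm\zeta)|\le\gamma s^{-m}.
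\end{equation}
Let $y$ be the point of least order in $Y=[y_-,y_+]\subset V$.
Its order $i$ is less than $m$ by (P2).

We first show that $y$ is the midpoint of $Y$.
Replacing $\varphi(x)$ by $\varphi(-x)$ if necessary,
we may assume that $|y-y_+|\le|y-y_-|$.
By (P3), the point $y'=2y-y_+\in Y$ has order $m$.
Apply Step 2 to $y'$.
In the second alternative, $y'$ is within $3\gamma$ of $y_+$ or $y_-$.
Since $y'\ne y_+$, (c) then gives $y'=y_-$, as desired.

Suppose instead that $|\varphi^{-1}(y')|\le\zeta/50$.
Then $\varphi^{-1}(y)$ is within $\zeta/50$ of $\zeta/2$, so that $i<18$ by Step 2.
Thus $y$ is the point of least order in $V$.
By (P2), there is a point $z$ of order $j<m$ between $y_-$ and $y'$.
As $z\ne y$, we have $j\ge18$, and Step 2 gives $|z-y'|<\zeta/20$.
The point $2y-z$ is within $\zeta/20$ of $y_+$.
It therefore lies in $V$ and has order $j$ by (P3).
This contradicts Step 2.
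Hence $y$ is the midpoint of $Y$.

Next suppose that a point $z\ne y$ of $Y$ has order $j<m$.
Then $2y-z$ is another point of $Y$ of order $j$, so that $j\ge18$.
By Step 2 these two points are at most $5\delta s^{-j}$ apart, contrary to (c).
Hence $T^m$ is affine on both halves of $Y$, and $|Y|=2|c_{m-i}|s^{-m}$.
By \eqref{eq:ypm}, this differs from $2\zeta=2|c_m|s^{-m}$ by at most $3\gamma$.
The second inequality in \eqref{eq:eps} now gives $i=0$, that is, $y=0$.
The point $\varphi(0)$ is within $K\eps$ of the midpoint of $[\varphi(-\zeta),\varphi(\zeta)]$.
Consequently $|\varphi(0)|\le K\eps+\gamma s^{-m}\le\gamma$.

\smallskip
Step 4.
Let $\psi$ be an $(n,\eps)$-match on $[-\delta,\delta]$.
It suffices to show that $\psi$ satisfies the hypothesis of Step 3.
Suppose that it does not.
Replacing $\psi(x)$ by $\psi(-x)$ if necessary,
we find a point $y$ of order $i<18$ within $\zeta/50$ of $\psi(\zeta)$.

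Case 1: $i\ge1$.
Put $U=[y-1.2\zeta s^{-i},y+1.2\zeta s^{-i}]$.
As $1.2/s<0.85$, the interval $U$ lies in the range of $\psi$,
and $\psi^{-1}(U)\subset[0.1\zeta,1.9\zeta]$.
By (b), $T^i$ is injective on $U$, and $\psi^{-1}(U)$ has no point of order less than $36$.
The image $\varphi$ of $\psi^{-1}|_U$ under $T^i$ is thus an $(n-i,\eps)$-match
on $[-1.2\zeta,1.2\zeta]$ whose range has no point of order less than $18$.
This range contains the $\zeta/50$-neighborhoods of $\varphi(0)$ and $\varphi(\pm\zeta)$.
Step 3 gives $|\varphi(0)|\le\gamma$.
Hence the range contains $0$, a contradiction.

Case 2: $i=0$.
Now $|\psi(\zeta)|\le\zeta/50$.
By Step 1, there is a point $z$ of order at most $m$ within $\zeta/50$ of $\psi(-\zeta)$.
We have $|z|>1.9\zeta$ and $[0,z]\subset\psi([-1.1\zeta,1.1\zeta])$.
One of the points $\pm\zeta$ lies strictly between $0$ and $z$.
By (P2), some point $z'\ne0$ of $[0,z]$ has order less than $m$.
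Its order is at least $36$ by (b), so Step 2 gives $|\psi^{-1}(z')|\le\zeta/50$.
Hence
$$
|z'|\le|z'-\psi(\zeta)|+\zeta/50\le\zeta+\zeta/25+K\eps<1.4\zeta,
$$
contrary to (a). This completes the induction.
\end{proof}

\begin{cor}\label{cor:order}
Let $\psi_i$ be $(n_i,\eps_i)$-matches with $n_i\to\infty$ and $\eps_i\to0$.
Suppose that their domains contain a fixed open interval around $x$,
and that $\psi_i(x)\to y$.
Then $\tau(y)=\tau(x)$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:isom}, the inverses satisfy the same hypotheses with $x$ and $y$ exchanged.
We may therefore assume that $j=\tau(x)$ is finite and $j\le\tau(y)$.
Then $T^j$ is injective near $x$ and near $y$.
Restrict the $\psi_i$ to a small fixed neighborhood of $x$.
For large $i$ their images under $T^j$ are defined, on a fixed neighborhood of $0$.
Theorem \ref{thm:rec} gives $T^j(\psi_i(x))\to0$, so that $T^j(y)=0$.
\end{proof}

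\section{Synchronizing arcs and homeomorphisms}

Let $h:K_s\to K_t$ be a homeomorphism.
We use the symbols $\pi_n$, $\ell$, $\tau$ for both slopes,
and we choose $C$ and $M(\eta)$ in Lemma \ref{lem:basic} to serve for both.

\begin{lem}\label{lem:length}
The following assertions hold for $h$, and likewise for $h^{-1}$.
\begin{enumerate}
\item For $k\in\Zp$ there is $l\in\Zp$ such that $\pi_k(h(A))=I_t$
for every subcontinuum $A\subset K_s$ with $\pi_l(A)=I_s$.
\item There are $\kappa>0$ and $l_0\in\Zp$ such that $\ell(h(A))\ge\kappa s^l$
whenever $A$ is an $l$-synchronizing arc, $l\ge l_0$ and $h(A)$ is flat.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $\pi_l(A)=I_s$, every point of $K_s$ is within $2^{1-l}$ of $A$.
The map $\pi_{k+M(1)}\circ h$ is uniformly continuous and has range $I_t$.
For large $l$, the image of $A$ under this map therefore has length at least $1$.
Now apply Lemma \ref{lem:basic}(ii).

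(ii) Let $l_0$ be given by (i) for $k=0$.
By Lemma \ref{lem:basic}(iv), $A$ has at least $s^{l-l_0}/C$
nonoverlapping $l_0$-synchronizing subarcs.
The image of each of them under $h$ has length at least $|I_t|>1$.
\end{proof}

We take the same constants $\kappa$ and $l_0$ for $h$ and $h^{-1}$.

\begin{thm}\label{thm:crit}
Suppose that $T_s$ and $T_t$ have infinite critical orbits.
Suppose that there are $l_i$-synchronizing arcs $A_i\subset K_s$ with $l_i\to\infty$,
integers $k_i\in\Zp$ and a constant $L$ such that
$$
\pi_{k_i}\circ h\ \text{ is injective on }A_i,\qquad t^{k_i}\le Ls^{l_i}.
$$
Then $s=t$.
\end{thm}
\begin{proof}
Define embeddings
$$
\rho_i=\pi_{k_i}\circ h\circ(\pi_{l_i}|_{A_i})^{-1}:I_s\longrightarrow I_t.
$$
By Lemma \ref{lem:length}(ii) we have $\kappa s^{l_i}\le\ell(h(A_i))\le2t^{k_i}$ for large $i$.
In particular $k_i\to\infty$.

1. Convergence of $\rho_i$.
Let $\eta>0$ and $M=M(\eta)$.
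If an interval $U\subset I_s$ has length at least $\eta$,
the part of $A_i$ over $U$ contains an $(l_i-M)$-synchronizing arc.
For large $i$, Lemma \ref{lem:length}(ii) gives
$$
|\rho_i(U)|\ge\kappa s^{l_i-M}t^{-k_i}\ge\kappa s^{-M}/L.
$$
In the same way, an interval $V\subset\rho_i(I_s)$ of length at least $\eta$ satisfies
$$
|\rho_i^{-1}(V)|\ge\kappa t^{k_i-M}s^{-l_i}\ge\kappa^2t^{-M}/2.
$$
The second estimate shows that the maps $\rho_i$ are equicontinuous.
After passing to a subsequence, they converge uniformly to a map $\rho$.
By the first estimate, $\rho$ is a homeomorphism of $I_s$ onto an interval $J\subset I_t$.

2. Transfer of matches.
Let $\psi:U\to U'$ be an $(m,0)$-match for $T_s$.
The points of $A_i$ over $x$ and $\psi(x)$ have the same coordinates up to $l_i-m$.
Their distance thus tends to $0$ uniformly in $x\in U$.
Since $\pi_0\circ h$ is uniformly continuous,
$\rho_i\circ\psi\circ\rho_i^{-1}$ is a $(k_i,\eps_i)$-match for $T_t$ with $\eps_i\to0$.
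Corollary \ref{cor:order} yields
\begin{equation}\label{eq:transfer}
\tau(\rho(\psi(x)))=\tau(\rho(x))\qquad\text{for }x\text{ in the interior of }U.
\end{equation}
The same argument with $h^{-1}$ gives the corresponding statement for $\rho^{-1}$
and the $(m,0)$-matches for $T_t$ between intervals in the interior of $J$.

3. Correspondence of precritical points.
Let $x$ be a precritical point in the interior of $I_s$.
By (P3), the reflection $\psi$ in $x$ is a $(\tau(x)+1,0)$-match
on a small interval $U$ centered at $x$.
By \eqref{eq:transfer}, the map $\rho\circ\psi\circ\rho^{-1}$
fixes the unique point of least order in the interior of $\rho(U)$.
Its only fixed point is $\rho(x)$. Hence $\rho(x)$ is precritical.

Let $x'$ be another interior point with $\tau(x')=\tau(x)=m$.
The map $T_s^m$ sends neighborhoods of $x$ and $x'$ homeomorphically onto a neighborhood of $0$.
So some $(m,0)$-match defined around $x$ takes $x$ to $x'$,
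and $\tau(\rho(x'))=\tau(\rho(x))$ by \eqref{eq:transfer}.

Both conclusions hold for $\rho^{-1}$ as well.
Let $X_m$ be the set of points of order $m$ in the interior of $I_s$,
and let $Y_j$ be the set of points of order $j$ in the interior of $J$.
We have shown that $\rho$ carries the family of the nonempty sets $X_m$
bijectively onto the family of the nonempty sets $Y_j$.

4. Counting.
A lap of $T_s^m$ contains at most one point of order $m$,
and an $m$-full interval contains one in its interior.
By Lemma \ref{lem:basic}, we have $s^m/C\le\#X_m\le Cs^m$.
With $M=M(|J|)$, we likewise have $t^{j-M}/C\le\#Y_j\le Ct^j$ for $j\ge M$.
Count in each family the sets with at most $R$ elements.
We obtain
$$
\frac{\log R}{\log s}=\frac{\log R}{\log t}+O(1)\qquad\text{as }R\to\infty.
$$
Hence $s=t$.
\end{proof}

\section{Uniform synchronization and the core Ingram conjecture}

We begin with the known case of a finite critical orbit.

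\begin{lem}[\cite{Ra}, \cite{St}]\label{lem:finite}
If $K_s$ and $K_t$ are homeomorphic and one of the two critical orbits is finite,
then $s=t$.
\end{lem}
\begin{proof}
A folding point is a point with no neighborhood homeomorphic to
the product of a Cantor set and an open arc.
By \cite[Theorem 2.2]{Ra} (see also \cite{AABC}),
the folding points of $K_s$ are the points all of whose coordinates
lie in the $\omega$-limit set of $0$.
They are finite in number exactly when this $\omega$-limit set is finite.
Since $T_s$ expands near every periodic orbit,
this happens exactly when the critical orbit is finite.
Hence both critical orbits are finite.
For two such maps, \v Stimac \cite{St} proved that homeomorphic cores have equal slopes.
\end{proof}

In the next two propositions, both critical orbits are infinite
and $h:K_s\to K_t$ is a homeomorphism.
For a constant $L\ge1$, we denote by $k(l)$ the least integer with $t^{k(l)}\ge Ls^l$.
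As $t<s^2$ and $s<t^2$, we have
\begin{equation}\label{eq:kl}
t^{k(l)}\le2Ls^l,\qquad k(l+2)>k(l),\qquad k(l)\le2l+k(0).
\end{equation}

\begin{prop}\label{prop:match}
If $T_s$ is uniformly synchronizing, then $h$ satisfies the hypothesis of Theorem \ref{thm:crit}.
\end{prop}
\begin{proof}
Let $\theta$ be the constant of uniform synchronization, and put $M=M(1/4)$.
Choose $L\ge1$ so large that
\begin{equation}\label{eq:L}
\frac{4C}{\theta L}\Bigl(2+\frac2{1-\sqrt2/t}\Bigr)<\kappa t^{-M}.
\end{equation}
Suppose that the assertion is false.
By \eqref{eq:kl}, there is then $l_1$ such that
\begin{equation}\label{eq:bad}
\pi_{k(l)}\circ h\text{ is injective on no $l$-synchronizing arc, for any }l\ge l_1.
\end{equation}
Apply Lemma \ref{lem:length}(i) to $h^{-1}$ and the level $l_1$,
and call the resulting level $k_1$.
Fix $k\ge M+\max\{k_1,l_0\}$.

By Lemma \ref{lem:section}, there is a $k$-synchronizing arc $B\subset K_t$.
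By the same lemma, $h^{-1}(B)$ is a limit in the Hausdorff metric of flat subarcs.
Write $g=\pi_k\circ h$. It is injective on $h^{-1}(B)$.
Choose a flat subarc $A'$ of $h^{-1}(B)$ with $|g(A')|>1$.
Take $N$ so large that $\pi_N$ is injective on $A'$ and $\pi_N(A')\ne I_s$.
Cut $A'$ at the point over the point of least order in $\pi_N(A')$.
One of the parts is an arc $A$ such that
$$
|g(A)|>1/2,\qquad\pi_N(A)=[a,b],\qquad a\text{ has the least order in }[a,b].
$$

For $x\in A$, let $A(x)$ be the subarc of $A$ over $[a,\pi_N(x)]$. Put
\begin{align*}
A_*&=\{x\in A\mid\pi_{l_1}(A(x))\ne I_s\},\\
A_l&=\{x\in A\mid\pi_l(A(x))=I_s\ne\pi_{l+1}(A(x))\}\qquad(l\ge l_1).
\end{align*}
These sets are connected and partition $A$, and $A_l$ is empty for $l\ge N$.
Lengths and lap numbers of such sets refer to their closures.

We first estimate $\sum_l\ell(A_l)$ from below.
If a subarc $E\subset A_*$ had $|g(E)|\ge1/4$,
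we would get $\pi_{k-M}(h(E))=I_t$, and hence $\pi_{l_1}(E)=I_s$ by the choice of $k_1$.
This is impossible, so that $|g(A_*)|\le1/4$.
It follows that $h(A\setminus A_*)$ contains a $(k-M)$-synchronizing arc.
Lemma \ref{lem:length}(ii) for $h^{-1}$ gives
\begin{equation}\label{eq:lower}
\sum_{l\ge l_1}\ell(A_l)\ge\kappa t^{k-M}.
\end{equation}

We next estimate the same sum from above.
Suppose that $\ell(A_l)>0$.
Then $A$ contains an $l$-synchronizing arc, and $\pi_k\circ h$ is injective on it.
Hence $k(l)<k$ by \eqref{eq:bad}.
Proposition \ref{prop:gap} applies with $n=N-l$ to every $v\in\pi_N(A_l)$.
Let $v$ run through $\pi_N(A_l)$ in steps of $4s^{-n}/\theta$.
We find that $A_l$ contains at least
$$
\frac{\theta\,\ell(A_l)}{4s^l}-1
$$
nonoverlapping $l$-synchronizing arcs.
By \eqref{eq:bad}, the image under $g$ of each of them
has a turning point of $T_t^{k-k(l)}$ in its interior.
Lemma \ref{lem:basic}(iii) for $T_t$ therefore gives
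$$
\frac{\theta\,\ell(A_l)}{4s^l}\le C\bigl(t^{k-k(l)}|g(A_l)|+2^{(k-k(l))/2}\bigr).
$$
Since $s^l\le t^{k(l)}/L$, we obtain
$$
\ell(A_l)\le\frac{4C}{\theta L}\,t^k\Bigl(|g(A_l)|+(\sqrt2/t)^{k-k(l)}\Bigr).
$$
The numbers $|g(A_l)|$ add up to at most $2$.
By \eqref{eq:kl}, each value of $k-k(l)$ occurs at most twice.
Summing over $l$ and using \eqref{eq:L}, we get $\sum_l\ell(A_l)<\kappa t^{k-M}$.
This contradicts \eqref{eq:lower}.
\end{proof}

We have now reached the main theorem.

\begin{thm}\label{thm:main}
Let $s,t\in(\sqrt2,2]$, and suppose that $T_s$ is uniformly synchronizing.
If $K_s$ and $K_t$ are homeomorphic, then $s=t$.
\end{thm}
\begin{proof}
If one of the critical orbits is finite, this is Lemma \ref{lem:finite}.
Otherwise it follows from Proposition \ref{prop:match} and Theorem \ref{thm:crit}.
\end{proof}

Theorem \ref{thm:crit} also has a consequence for arbitrary slopes.
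For $x\in K_s$ and $\delta>0$, put
$$
G(x,\delta)=\{l\in\Zp\mid\operatorname{dist}(x_{l+j},\partial I_s)>\delta s^{-j}
\text{ for all }j\in\Zp\}.
$$
If $l\in G(x,\delta)$, the intervals of radius $\delta s^{-j}$ around $x_{l+j}$ lie in $I_s$,
and $T_s$ maps each of them affinely onto the preceding one.
Hence $x$ lies on an arc which $\pi_l$ maps homeomorphically onto $[x_l-\delta,x_l+\delta]$.
We call $x$ {\it regular} if $G(x,\delta)$ has lower density greater than $9/10$
for some $\delta>0$.

\begin{prop}\label{prop:regular}
If there is a regular point $x\in K_s$ such that $h(x)$ is regular, then $s=t$.
\end{prop}
\begin{proof}
Take one $\delta$ for both points, and put $M=M(\delta)$.
Choose $L\ge1$ with $\kappa t^{-M}L>\delta$.
By \eqref{eq:kl}, the set of $l$ with $k(l)\notin G(h(x),\delta)$
has upper density at most $4/10$.
Hence there are arbitrarily large $l\in G(x,\delta)$ with $k=k(l)\in G(h(x),\delta)$.

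Let $A\ni x$ and $B\ni h(x)$ be the corresponding arcs.
The continuum $K_s$ is chainable, so it contains no triod and no circle.
Thus $A\cup h^{-1}(B)$ is an arc.
Let $A'$ and $h^{-1}(B')$ be the halves of $A$ and $h^{-1}(B)$ on the same side of $x$.
One of them contains the other.
The arc $B'$ contains a $(k-M)$-synchronizing arc.
If $h^{-1}(B')\subset A'$, then Lemma \ref{lem:length}(ii) gives, for large $l$,
$$
\delta s^l=\ell(A')\ge\kappa t^{k-M}\ge\kappa t^{-M}Ls^l,
$$
contrary to the choice of $L$.
So $A'\subset h^{-1}(B')$, and $\pi_k\circ h$ is injective on $A'$.
The arc $A'$ contains an $(l-M)$-synchronizing arc, and $t^k\le2Ls^M\cdot s^{l-M}$.
Theorem \ref{thm:crit} gives $s=t$.
\end{proof}

The map $T_s$ has a unique absolutely continuous invariant probability measure.
It is ergodic and has a bounded density (\cite{LY}, \cite{LiY}).
Let $\mu_s$ be its natural extension to $K_s$.
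For the fixed points, case (i) of the following theorem
is the concluding step in \cite[Section 5]{ABC}.

\begin{thm}\label{thm:all}
Let $s,t\in(\sqrt2,2]$ be arbitrary, and let $h:K_s\to K_t$ be a homeomorphism.
Then $s=t$ in each of the following cases.
\begin{enumerate}
\item $h$ sends some periodic point of the shift on $K_s$
to a periodic point of the shift on $K_t$.
\item The measures $h_*\mu_s$ and $\mu_t$ are not mutually singular.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:finite}, we may assume that both critical orbits are infinite.
A periodic orbit then avoids $\partial I_s=\{c_1,c_2\}$,
so every periodic point of the shift is regular.
As the density is bounded, the set of $x$ with $0\notin G(x,\delta)$
has $\mu_s$-measure $O(\delta)$.
By the ergodic theorem, $\mu_s$-almost every point is regular.
The same holds for $t$.
In both cases Proposition \ref{prop:regular} applies.
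\end{proof}

\section{Examples}

Suppose that $0$ is not periodic.
For $k\ge1$ the interval $[\zeta_k,\zeta_{k-1}]$ is a cylinder.
Hence there is $Q(k)<k$ such that
\begin{equation}\label{eq:Q}
S_k-S_{k-1}=S_{Q(k)},\qquad\zeta_{k-1}-\zeta_k=s^{-S_{k-1}}\zeta_{Q(k)}.
\end{equation}
The map $Q$ is the kneading map of $T$ (see \cite{BB}).

\medskip
{\bf 1. Long-branched maps.}

A tent map is called long-branched if the lengths $|T^n(Z)|$,
for all $n$ and all laps $Z$ of $T^n$, are bounded away from $0$.
This holds if the critical orbit is finite or non-recurrent.
It also holds for some recurrent infinite critical orbits (see \cite[Section 2]{AABC}).
For non-periodic critical points it is equivalent to the boundedness of $Q$ (see \cite{BB}).

\begin{prop}
Suppose that $T_s$ is long-branched, or that $0$ is not periodic and the sequence
$\min\{Q(k+1),Q(Q(k)+1)\}$ is bounded.
Then $T_s$ is uniformly synchronizing.
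Hence $K_s$ is not homeomorphic to $K_t$ for any $t\ne s$.
\end{prop}
\begin{proof}
The first case follows from Lemma \ref{lem:basic}(ii).
For the second, note that $|c_{S_j}|>\zeta_{Q(j+1)}$ by \eqref{eq:zeta} and \eqref{eq:Q}.
The map $T^{S_k}$ sends $[0,\zeta_{k-1}]$ affinely onto an interval of length
$$
|c_{S_k}|+|c_{S_{Q(k)}}|>\zeta_{Q(k+1)}+\zeta_{Q(Q(k)+1)}.
$$
This is bounded away from $0$, so Lemma \ref{lem:good} applies.
\end{proof}

\medskip
{\bf 2. Fibonacci-like maps.}

The Fibonacci-like maps of \cite{BS} have eventually nondecreasing kneading maps.

\begin{prop}
If $Q$ is eventually nondecreasing, then $T$ is uniformly synchronizing.
\end{prop}
\begin{proof}
By the previous proposition we may assume that $Q(k)\to\infty$.
For large $k$, \eqref{eq:Q} gives
$$
\zeta_k=\sum_{j>k}s^{-S_{j-1}}\zeta_{Q(j)}\le4s^{-S_k}\zeta_{Q(k)}
\le4s^{-S_{Q(k)}}\zeta_{k-1}.
$$
Choose $k_0$ such that this estimate holds and $4s^{-S_{Q(k)}}<1/2$ for all $k\ge k_0$.
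For such $k$ we have $Q(k)<k-1$,
since $Q(k)=k-1$ would give $\zeta_k=(1-s^{-S_{Q(k)}})\zeta_{k-1}>\zeta_{k-1}/2$.
The subinterval $[\zeta_k,\zeta_{k-1}]$ of $[0,\zeta_{k-1}]$
has relative length at least $1-4s^{-S_{Q(k)}}$.
An iterate maps it affinely onto $[0,\zeta_{Q(k)}]$ or its mirror image.
Repeat this with $Q(k)+1$ in place of $k$, until the index is less than $k_0$.
The values $Q(k)$ met on the way are distinct.
So the product of the relative lengths is at least $\exp(-8\sum_qs^{-S_q})$,
and the final image has length at least $\zeta_{k_0}$.
Lemma \ref{lem:good} now applies.
\end{proof}

\medskip
{\bf 3. Maps with a dense critical orbit.}

If the critical orbit is dense, every point of $K_s$ is a folding point \cite{Ra}.
We will show that this is compatible with uniform synchronization.

A {\it marked interval} is an interval $E$ with a distinguished endpoint $x\ne0$.
Its {\it successor} is $T([0,x])$ if $0$ is interior to $E$, and $T(E)$ otherwise.
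It is marked at $T(x)$.
Let $D_1=I$, marked at $c_1$, and let $D_{n+1}$ be the successor of $D_n$.
Then $D_n$ is the image under $T^n$ of the lap of $T^n$ with left endpoint $0$.
Hence Lemma \ref{lem:good} applies if all $D_n$ are $\theta$-good.
Being $\theta$-good is an open condition on the slope and the interval together,
since the interval $J'$ in the definition may be shrunk slightly.

Let $r=r(s)=1/(1+s)$ be the fixed point of $T_s$.
We have $-r\in I_s$ and $T_s(-r)=r$.
The function $c_3+r=1+s-s^2+r(s)$ changes sign on $(\sqrt2,2)$.
At a zero the critical orbit lands on $r$, and there are finitely many intervals $D_n$.
Fix $\theta\in(0,1/5)$ smaller than their lengths.
Call a slope in $(\sqrt2,2)$ {\it admissible} if its critical orbit lands on $r$
and all its intervals $D_n$ are $\theta$-good.
We have just found an admissible slope.
For any admissible slope, $D_n$ eventually alternates between $[r,1]$ and $[1-s,r]$.

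A point which lands on $0$, or lands on $r$ without meeting $0$,
is determined by a finite itinerary.
If it is interior to $I_s$, it therefore has a continuation to nearby slopes.

\begin{lem}\label{lem:move}
Let $s$ be admissible, let $n\ge16$, and let $y$ be a precritical point interior to $D_n$.
Suppose that $[p,y]$ is $\theta$-good for $p=c_n$
and for every $p\in[c_n,y]$ with $\tau(p)<\tau(y)$.
Then there are points $y'$, arbitrarily close to $y$ and on the side opposite to $c_n$,
with the following property.
There are admissible slopes $s_j\to s$, $s_j\ne s$, and integers $n_j\to\infty$
such that $D_{n_j}(s_j)$ converges to $[c_n,y']$ marked at $y'$.
\end{lem}
\begin{proof}
We have $D_i=[1-s,r]$ and $c_i=r$ for infinitely many $i$.
So there are arbitrarily small $x>0$ such that some iterate maps $[0,x]$
homeomorphically onto $[-r,r]$ and sends $x$ to $-r$.
Take $y'$ near $y$, on the side opposite to $c_n$, with $|T^{\tau(y)}(y')|=x$.
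There is $w>0$ such that $T^n$ maps $[0,w]$ homeomorphically onto $[c_n,y']\subset D_n$.
We have $w\le s^{1-n}<1/100$.
The orbit of $w$ avoids $0$ and lands on $r$.

Let $E_0=[0,w]$, marked at $w$, and let $E_1,E_2,\dots$ be its iterated successors.
Then $E_n=[c_n,y']$.
If $x$ is small, each later $E_i$ is $[r,1]$ or $[1-s,r]$,
or an injective image under an iterate of $[y,y']$
or of an interval $[p,y']$ with $p$ as in the statement.
The intervals $[p,y']$ are $\theta$-good by openness,
and $[y,y']$ is mapped injectively onto $[-r,r]$.
Hence all $E_i$ are $\theta$-good.
For slopes $u$ near $s$, let $w(u)$ be the continuation of $w$.
The corresponding intervals $E_i(u)$ are again all $\theta$-good,
since only finitely many of them are distinct.

Fix a large $N$ with $c_N=r$ and $D_N=[r,1]$.
For $u$ near $s$, the intervals $D_1(u),\dots,D_N(u)$ are $\theta$-good,
$D_N(u)=[c_N(u),1]$, and $c_N(u)$ is a polynomial in $u$.
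Thus $c_N(u)-r(u)$ vanishes at $s$ and has a constant nonzero sign just to the right of $s$.
Let $g_u(z)=(1-z)/u$ be the inverse of the decreasing branch of $T_u$. Then
$$
g_u^j(\pm w(u))-r(u)=(-u)^{-j}(\pm w(u)-r(u)),\qquad\pm w(u)-r(u)<0.
$$
By the intermediate value theorem, for all large $j$ of one parity the equation
$$
c_N(u)=g_u^j\bigl((-1)^{j+1}w(u)\bigr)
$$
has a solution $u=s_j>s$, with $s_j\to s$.

For this slope, the points $c_{N+i}$ with $0\le i<j$ lie in $(0,3/4)$.
Hence, for $0\le i\le j$, the interval $D_{N+i}$ is $[c_{N+i},1]$ if $i$ is even
and $[1-u,c_{N+i}]$ if $i$ is odd.
These intervals are longer than $1/5$, so they are $\theta$-good.
By the choice of sign, $0$ is interior to $D_{N+j}$.
Therefore $D_{N+j+i}(s_j)=E_i(s_j)$ for all $i\ge1$.
Thus $s_j$ is admissible, and we may take $n_j=N+j+n$.
\end{proof}

\begin{prop}
There are uncountably many slopes $s$ such that
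$T_s$ is uniformly synchronizing and has a dense critical orbit.
For each of them, $K_s$ is not homeomorphic to $K_t$ for any $t\ne s$.
\end{prop}
\begin{proof}
Fix an admissible slope $s$, and let $[e,f]$ be a cylinder of $T_s$.
Call the ordered pair $(e,f)$ {\it attainable}
if there are sequences of admissible slopes $u\to s$ and integers $n\to\infty$
such that $c_n(u)\to f$ and the continuations of $e$ and $f$ are interior to $D_n(u)$.
Choose $k$ with $\zeta_k<r$.
Lemma \ref{lem:move}, with $D_n=[1-s,r]$ and $y=0$, shows that $(\zeta_k,0)$ is attainable.

Let $(e,f)$ be attainable, and let $[y,f]\subset[e,f]$ be a cylinder.
We claim that $(f,y)$ is attainable.
Consider $D_n(u)$ as above and the continuation $y(u)$ of $y$.
The interval $[y,f]$ has no point of order less than $\tau(y)$, except possibly $f$.
So the intervals $[p,y(u)]$ which occur in Lemma \ref{lem:move}
converge to $[f,y]$ as $u\to s$.
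This cylinder is $\theta$-good by Lemma \ref{lem:good}.
By openness, Lemma \ref{lem:move} applies to $D_n(u)$ and $y(u)$ when $u$ is close to $s$.
The resulting interval $[c_n(u),y']$ has the continuations of $f$ and $y$ in its interior,
and $y'$ may be taken arbitrarily close to $y(u)$.
This proves the claim.

Taking $y=e$, we see that an attainable pair may be reversed.
The interior point of least order divides a cylinder into two cylinders,
and by the claim both of them inherit attainability.
Hence every precritical point of $[0,\zeta_k]$ is a limit of points $c_n(u)$
with admissible slopes $u\to s$.
Let $B\subset(0,1)$ be an open interval.
By Lemma \ref{lem:basic}(ii), some precritical point of $[0,\zeta_k]$ has an iterate in $B$.
So there are admissible slopes arbitrarily close to $s$ whose critical orbits meet $B$.

Let $P$ be the closure in $(\sqrt2,2)$ of the set of admissible slopes.
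It is nonempty and locally compact, and it has no isolated points by Lemma \ref{lem:move}.
For each $B$ with rational endpoints,
the slopes whose critical orbit meets $B$ form an open dense subset of $P$.
For each $n$, the slopes for which $c_1,\dots,c_{n+1}$ are nonzero
and $D_1,\dots,D_n$ are $\theta$-good also form an open dense subset of $P$.
By the Baire category theorem, the intersection of all these sets is uncountable.
For a slope in the intersection, the critical orbit is dense in $[0,1]$,
and hence in $T([0,1])=I$.
The map is uniformly synchronizing by Lemma \ref{lem:good},
and the last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
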